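\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}{Fact}
\newtheorem{Problem}{Problem}

\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Dgr}{\mathsf{Dgr}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[The poset of all digraphs]{The poset of all digraphs:\\ non-indexed products, suprema, and universality}
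\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the poset of finite digraphs ordered by primitive positive constructability. It is proved that the non-indexed product of two digraphs is equivalent to a digraph whenever one of them is balanced, so that balanced digraphs form a meet-semilattice. However, two balanced digraphs need not have a supremum. Moreover, every countable poset embeds into the poset of balanced digraphs. This settles two problems of Bodirsky and Starke: the poset of digraphs is not a lattice, and it has infinite ascending chains.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Primitive positive constructability} \cite{BOP} is a preorder on finite relational structures which governs the complexity of their constraint satisfaction problems. Its restriction to finite digraphs induces a poset, which we denote by $\Dgr$. Bodirsky and Starke \cite{BS} described the three topmost layers of $\Dgr$. They asked whether $\Dgr$ is a lattice, and whether it contains infinite ascending chains. In connection with the first problem they pointed out that infima of arbitrary structures are given by a product of clones, and that it is unclear whether this product can be carried out within digraphs.

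Several related posets have been determined completely: those of two-element structures \cite{BV}, of their products \cite{Ol}, and of disjoint unions of cycles \cite{BSV}. Each is a lattice without infinite ascending chains. On the other hand, questions on digraphs do not reduce formally to questions on structures. Every structure can be encoded in a balanced digraph \cite{BDJN}, but the encoding changes its position in the order, and some structures are not equivalent to any digraph. For instance, a Maltsev digraph is homomorphically equivalent to a directed path or to a union of directed cycles \cite{CEJN}.

Our setting resembles the one in which Jansana and Moraschini \cite{JM2} study the Leibniz hierarchy, and which has its roots in the theory of Maltsev conditions \cite{GT,Tay}. There, infima are \emph{non-indexed products}, whose models split as products of models of the factors \cite[Thm.\ 2.2 and Prop.\ 6.1]{JM2}. Upper bounds that violate a given condition are obtained by placing two algebras on a common universe \cite[Sec.\ 5]{JM2}. The first idea tells us to look for the infimum of two digraphs among direct products of recodings of them. The second has a parallel in our construction, for a suitable pair of digraphs, of a sequence of upper bounds with no upper bound below all of them.

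The main results are the following. The non-indexed product of a balanced digraph with an arbitrary digraph is equivalent to a digraph (Theorem \ref{Thm:infima}). Every countable poset embeds into $\Dgr$ (Theorem \ref{Thm:universal}). Lastly, $\Dgr$ is not a lattice, because two balanced digraphs may lack a supremum (Theorem \ref{Thm:suprema}). Thus both problems of \cite{BS} are settled. We do not decide whether two unbalanced digraphs always have an infimum (Problem \ref{Prob}).

\section{Minor conditions and digraphs}

Structures are finite and have finitely many relations, all of them non-empty. This excludes only the edgeless digraphs, which are equivalent to a loop. We write $\A\to\B$ when there is a homomorphism from $\A$ to $\B$, and $\A\leftrightarrow\B$ when $\A\to\B\to\A$.

Arguments of operations are indexed by finite non-empty sets, and $\Pol^X(\A)$ is the set of polymorphisms $f\colon A^X\to A$. The \emph{minor} of $f$ along $\pi\colon X\to Y$ is $f^\pi(a):=f(a\circ\pi)$. A \emph{minion homomorphism} is a map between sets of polymorphisms that preserves arities and minors. A \emph{minor condition} is a finite set of identities $f^\pi\approx g^\rho$, and $\A$ \emph{satisfies} it when some polymorphisms of $\A$ do. A structure is \emph{idempotent} if all its polymorphisms are.

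\begin{Theorem}[\cite{BOP}]\label{Thm:BOP}
The following conditions are equivalent for structures $\A$ and $\B$:
\begin{enumerate}[\normalfont(i)]
\item $\A$ primitively positively constructs $\B$.
\item There is a minion homomorphism from $\Pol(\A)$ to $\Pol(\B)$.
\item $\B$ satisfies every minor condition satisfied by $\A$.
\end{enumerate}
\end{Theorem}

In this case we write $\A\leq\B$, and $\A\equiv\B$ stands for $\A\leq\B\leq\A$. If $\A\leftrightarrow\B$, then $\A\equiv\B$. Moreover, every structure is equivalent to an idempotent one, namely its core expanded with constants \cite{BOP}.

\begin{Definition}
The \emph{non-indexed product} $\A\otimes\B$ is the structure on $A\times B$ whose relations are the kernels of the two projections and the inverse images, under the projections, of the relations of $\A$ and $\B$.
\end{Definition}

The polymorphisms of $\A\otimes\B$ are the pairs of polymorphisms of $\A$ and $\B$ of equal arity. Hence $\A\otimes\B$ is the infimum of $\A$ and $\B$ among all structures, and it satisfies a minor condition exactly when both factors do. For digraphs we have $\G\otimes\HH\leq\G\times\HH$. Therefore,
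\begin{equation}\label{Eq:product}
\text{if }\A\leq\G\text{ and }\A\leq\HH\text{, then }\A\leq\G\times\HH.
\end{equation}

Let $\PP_h$ be the directed path $0\to1\to\dots\to h$. By \cite[Secs.\ 3 and 4]{BS},
\begin{equation}\label{Eq:paths}
\HH\leq\PP_h\text{ for every loopless digraph }\HH\text{ and every }h\geq1.
\end{equation}
A digraph $\G$ is \emph{balanced} if $\G\to\PP_h$ for some $h$, and the least such $h$ is its \emph{height}. The \emph{height} $\ell_i$ of the vertex $z_i$ of an oriented path $z_0,\dots,z_n$ is the number of forward edges minus the number of backward edges between $z_0$ and $z_i$. The \emph{net length} of the path is $\ell_n$, and the path is \emph{minimal} if $0<\ell_i<\ell_n$ for $0<i<n$. A \emph{walk} is a homomorphism from an oriented path. We need the following classical fact.

\begin{Lemma}[\cite{HHMN}]\label{Lem:mountain}
Given finitely many minimal paths of the same net length, there is a minimal path of that net length with a height-preserving homomorphism to each of them.
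\end{Lemma}

Next we recall the encoding of \cite{BDJN}. Let $\SSS$ be a structure and $R\subseteq S^k$ the product of its relations. The digraph $\D(\SSS)$ is obtained from the disjoint union of $S$ and $R$ by adding, for every $(a,r)\in S\times R$, a new path from $a$ to $r$. This path begins with $a\to m_1$ and ends with $m_{k+1}\to r$. For $1\leq i\leq k$, its \emph{$i$-th segment} is
\[
m_i\to m_{i+1}\ \text{ if }a=r_i,\qquad m_i\to p_i\leftarrow q_i\to m_{i+1}\ \text{ if }a\ne r_i.
\]
The digraph $\D(\SSS)$ is balanced: $S$ lies at level $0$, the vertices $m_j,q_j,p_{j-1}$ at level $j$, and $R$ at level $k+2$. The \emph{zigzag} is the path $\bullet\to\bullet\leftarrow\bullet\to\bullet$. It is preserved by the minimum and the maximum with respect to the order in which its vertices are displayed.

\begin{Theorem}[\cite{BDJN}]\label{Thm:BDJN}
For every structure $\SSS$ we have $\D(\SSS)\leq\SSS$. Moreover, let $\Sigma$ be a set of linear identities which includes idempotence of all its symbols and is satisfied by the zigzag. Suppose that each identity in $\Sigma$ has the same variables on both sides or has at most two variables. Then $\SSS$ satisfies $\Sigma$ if and only if $\D(\SSS)$ does.
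\end{Theorem}

Let $\Ess(f)$ be the set of arguments on which $f$ depends. We call $\A$ \emph{regular} if $\Ess(f)\neq\emptyset$ and $\Ess(f^\pi)=\pi[\Ess(f)]$ for all its polymorphisms $f$ and all maps $\pi$.

\begin{Lemma}\label{Lem:regular}
If $\A$ is regular, $\SSS$ is idempotent and $\A\leq\SSS$, then $\A\leq\D(\SSS)$. In particular, every regular structure is equivalent to a balanced digraph.
\end{Lemma}

\begin{proof}
Fix polymorphisms of $\A$ satisfying a minor condition $\Sigma$, and delete their inessential arguments. This yields a condition $\Sigma'$ which holds in $\A$ and implies $\Sigma$. By regularity, each identity in $\Sigma'$ has the same variables on both sides. Now $\Sigma'$ is satisfied by idempotent polymorphisms of $\SSS$, and by the minimum operations of the zigzag. By Theorem \ref{Thm:BDJN}, $\D(\SSS)$ satisfies $\Sigma'$, and hence $\Sigma$. For the last assertion, take $\SSS\equiv\A$.
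\end{proof}

\section{Existence of infima}

The digraph $\G\times\HH$ usually lies strictly above $\G\otimes\HH$. To repair this, we recode $\G$ and $\HH$ at very different scales, so that each can be recovered from the product without interference from the other.

Given a digraph $\G$ and an oriented path $Z$, let $\G^{(Z)}$ be the digraph on the vertices of $\G$ in which $x\to y$ when there is a walk $Z\to\G$ from $x$ to $y$. Then $\G\leq\G^{(Z)}$ and $(\G\times\HH)^{(Z)}=\G^{(Z)}\times\HH^{(Z)}$.

The first recoding is the usual \emph{exponential} $\G^{\PP_h}$. Its vertices are the maps $\varphi\colon\{0,\dots,h\}\to G$, and $\varphi\to\psi$ when $\varphi(i)\to\psi(i+1)$ for all $i<h$. Polymorphisms of $\G$ act pointwise on it, whence $\G\leq\G^{\PP_h}$. Constant maps and evaluation give
\begin{equation}\label{Eq:exp}
\G\to\G^{\PP_h}\quad\text{and}\quad\G^{\PP_h}\times\PP_h\to\G.
\end{equation}

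\begin{Lemma}\label{Lem:unbalanced}
If $\G$ is balanced of height $h$, then $\G^{\PP_h}$ has a closed walk of positive net length.
\end{Lemma}

\begin{proof}
Some minimal path $\Pi$ of net length $h$ maps to $\G$. For $0\leq r<h$, let $\Pi_r$ be the two-way infinite concatenation of copies of $\Pi$, with heights assigned so that the junctions have heights congruent to $r$ modulo $h$. If $s\equiv r \pmod h$, the vertices of $\Pi_r$ with height in $[s,s+h]$ induce a single copy of $\Pi$.

Fix $n\geq1$. Each $\Pi_r$ contains a minimal path from height $0$ to height $n$. By Lemma \ref{Lem:mountain}, some path $Z$ of net length $n$ has a height-preserving homomorphism to every $\Pi_r$. So for each integer $s$ there is a homomorphism $\theta_s$ to $\G$ from the part of $Z$ with heights in $[s,s+h]$. Send a vertex $z$ of height $\ell$ to the map $i\mapsto\theta_{\ell-i}(z)$. This is a homomorphism $Z\to\G^{\PP_h}$. Thus the finite digraph $\G^{\PP_h}$ has walks of unbounded net length, and the statement follows.
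\end{proof}

The second recoding spreads one edge over many steps. Let $\HH=(H,E)$ be a digraph, and write $e^-$ and $e^+$ for the tail and the head of $e\in E$. Let $t\geq1$ and $N>2t$. For $j\in\mathbb Z_N=\{0,\dots,N-1\}$, set
\[
S_j:=H\times H\times E\ \text{ if }j<t,\qquad S_j:=H\ \text{ if }j\geq t.
\]
Let $R_j\subseteq S_j\times S_{j+1}$ be the equality relation, with the two exceptions
\[
R_{N-1}:=\{(a,(a,b,e)):e^+=b\},\qquad R_{t-1}:=\{((a,b,e),b):e^-=a\}.
\]

\begin{Definition}
The digraph $\HH^{\langle t,N\rangle}$ has vertex set $\prod_{j\in\mathbb Z_N}S_j$, and $x\to y$ when $(x_j,y_{j+1})\in R_j$ for all $j\in\mathbb Z_N$.
\end{Definition}

Polymorphisms of $\HH$ act coordinatewise, so $\HH\leq\HH^{\langle t,N\rangle}$. An oriented path $z_0,\dots,z_n$ is \emph{$(t,N)$-admissible} when its heights satisfy the following:
\begin{enumerate}[(i)]
\item $\ell_n=N$, and $0\leq\ell_i\leq N+t$ for all $i$;
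\item there is $r$ such that $\ell_r=N+t$ and $\ell_i\geq N$ for all $i\geq r$;
\item if $\ell_i=N$ and $i\leq i'$, then $\ell_{i'}\geq N-t$.
\end{enumerate}

\begin{Lemma}\label{Lem:recover}
We have $\PP_N\to\HH^{\langle t,N\rangle}$. Moreover, $(\HH^{\langle t,N\rangle})^{(Z)}\leftrightarrow\HH$ for every $(t,N)$-admissible path $Z$.
\end{Lemma}

\begin{proof}
A walk $x^0,\dots,x^n$ in $\HH^{\langle t,N\rangle}$ with heights $\ell_i$ splits into $N$ independent \emph{strands}. For $0\leq j<N$, the $i$-th term of the $j$-th strand is the coordinate of $x^i$ at the \emph{position} $j+\ell_i$, read modulo $N$. The only requirement on a strand is that consecutive terms at positions $p$ and $p+1$ be related by $R_p$.

Fix an edge $e_0$. For an edge $e=(u,v)$ and a vertex $v$, define sequences $\sigma_e$ and $\tau_v$, constant on the intervals of positions shown below:
\[
\begin{array}{c|ccccc}
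 &[0,t)&[t,N)&[N,N+t)&[N+t,2N)&[2N,2N+t)\\ \hline
\sigma_e&(e_0^-,u,e_0)&u&(u,v,e)&v&(v,e_0^+,e_0)\\
\tau_v&(e_0^-,v,e_0)&v&(v,e_0^+,e_0)&&
\end{array}
\]
In both, the terms at positions $p$ and $p+1$ are related by $R_p$. The strands $i\mapsto\sigma_{e_0}(j+i)$ therefore give $\PP_N\to\HH^{\langle t,N\rangle}$.

Let $Z$ be admissible, and set $x(v):=(\tau_v(j))_{j<N}$. Given an edge $e=(u,v)$, define the $j$-th strand to be
\[
\sigma_e(j+\ell_i)\ \text{ for }i\leq r,\qquad\tau_v(j+\ell_i-N)\ \text{ for }i\geq r.
\]
These terms are defined by (i) and (ii). The two clauses agree at $i=r$, because $\sigma_e(p+N)=\tau_v(p)$ for $t\leq p<N+t$. The resulting walk goes from $x(u)$ to $x(v)$. Hence $\HH\to(\HH^{\langle t,N\rangle})^{(Z)}$.

Conversely, consider a walk of shape $Z$ from $x$ to $y$, and its $t$-th strand. The positions of this strand lie in $[t,N+2t]\subseteq[t,2N)$. It starts with $x_t$ and ends with $y_t$. Let $i_2$ be the first index with position $N+t$, and $i_1$ the last index before $i_2$ with position $N-1$. Strictly between $i_1$ and $i_2$ the strand is a constant triple $(a,b,e)$. The steps leaving $i_1$ and entering $i_2$ show that $e=(a,b)$.

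Before $i_2$ all positions are below $N+t$, so only equalities and $R_{N-1}$ are used. Thus $a=x_t$. By (iii), after $i_1$ all positions are at least $N$, so only equalities and $R_{t-1}$ are used. Thus $b=y_t$. We conclude that $x\mapsto x_t$ is a homomorphism from $(\HH^{\langle t,N\rangle})^{(Z)}$ to $\HH$.
\end{proof}

\begin{Lemma}\label{Lem:admissible}
Let $\G$ be a digraph with a closed walk of positive net length. There is $t\geq1$ such that, for arbitrarily large $N$, the digraph $\G^{(Z)}$ has a loop for some $(t,N)$-admissible path $Z$.
\end{Lemma}

\begin{proof}
Suppose that the closed walk has $n$ edges and net length $m>0$. Repeat it forever, starting from a lowest point of its first round. We obtain a walk $w_0,w_1,\dots$ whose heights satisfy
\[
\ell_i\geq0,\qquad\ell_{i+n}=\ell_i+m,\qquad\ell_{i'}\geq\ell_i-n\ \text{ for }i\leq i'.
\]
Let $t:=n+1$, let $N>2t$ be a multiple of $m$, and set $p:=nN/m$. Then $w_p=w_0$, $\ell_p=N$, and $\ell_i\geq N$ for $i\geq p$. Let $r$ be the first index with $\ell_r=N+t$. Since $\ell_i\leq N+n$ for $i\leq p$, we have $r>p$. The closed walk $w_0,\dots,w_r,w_{r-1},\dots,w_p$ has an admissible shape.
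\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{Thm:infima}
If $\G$ is a balanced digraph and $\HH$ is any digraph, then $\G\otimes\HH$ is equivalent to a digraph, which is the infimum of $\G$ and $\HH$ in $\Dgr$. If $\HH$ is balanced too, this digraph can be taken balanced.
\end{Theorem}

\begin{proof}
If $\HH$ has a loop, then $\G\otimes\HH\equiv\G$. So assume that $\HH$ is loopless, and let $h$ be the height of $\G$. By Lemmas \ref{Lem:unbalanced} and \ref{Lem:admissible}, there are $t\geq 1$, $N>\max\{2t,h\}$ and a $(t,N)$-admissible path $Z$ such that $(\G^{\PP_h})^{(Z)}$ has a loop. Set
\[
\LL:=\G^{\PP_h}\times\HH^{\langle t,N\rangle}.
\]
By (\ref{Eq:product}) we have $\G\otimes\HH\leq\LL$. By the choice of $Z$ and Lemma \ref{Lem:recover},
\[
\LL^{(Z)}\leftrightarrow(\HH^{\langle t,N\rangle})^{(Z)}\leftrightarrow\HH,
\]
whence $\LL\leq\HH$. Together with (\ref{Eq:paths}) and (\ref{Eq:product}), this yields $\LL\leq\LL\times\PP_h$. Since $\G\to\PP_h\to\HH^{\langle t,N\rangle}$, it follows from (\ref{Eq:exp}) that $\LL\times\PP_h\leftrightarrow\G$. Therefore $\LL\leq\G$, and so $\LL\equiv\G\otimes\HH$.

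Lastly, suppose that $\lambda\colon\HH\to\PP_{h'}$, and set $M:=Nh'+t$. Then $v\mapsto N\lambda(v)$ is a homomorphism $\HH\to\PP_M^{(Z)}$. Also, $\HH\leq\PP_M$ and $\G\to\PP_M$. Hence the above argument applies equally to the balanced digraph $\LL\times\PP_M$.
\end{proof}

\begin{Problem}\label{Prob}
Is the non-indexed product of two unbalanced digraphs always equivalent to a digraph?
\end{Problem}

\section{Universality}

In this section we embed every countable poset into $\Dgr$. The use of finite simple groups, the conditions $\Sigma(K)$ below and the analysis of stabilizers are taken from Meyer and Starke \cite{MS}. The structures of theirs attached to distinct simple groups are incomparable. We adjoin a fixed point, which makes the subgroup relation visible.

\begin{Definition}
Let $G$ be a non-trivial finite group, and $X_G$ the disjoint union of the $G$-sets $G/H$ for all proper subgroups $H$. The structure $\C_G$ has universe $C_G:=X_G\cup\{*\}$, where $*$ is a new point fixed by $G$. Its relations are $X_G$, $\{*\}$, and
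\[
R_g:=\{(z,x,y):\text{if }z=*\text{, then }y=gx\}\qquad(g\in G).
\]
\end{Definition}

\begin{Lemma}\label{Lem:polC}
An operation $f\colon C_G^X\to C_G$ is a polymorphism of $\C_G$ if and only if it is $G$-equivariant and there is a non-empty $I\subseteq X$ such that $f$ depends only on the arguments in $I$, and
\[
f(a)=*\Longleftrightarrow a(i)=*\text{ for all }i\in I.
\]
In this case $I=\Ess(f)$. Consequently, $\C_G$ is regular.
\end{Lemma}

\begin{proof}
The ``if'' part and the equality $I=\Ess(f)$ are immediate. Conversely, let $f$ be a polymorphism and $I:=\Ess(f)$. Since $f$ preserves $X_G$ and $\{*\}$, the set $I$ is non-empty. Preservation of $R_g$, with $z$ constantly $*$, gives equivariance. If $a$ equals $*$ on $I$, then $f(a)=f(*,\dots,*)=*$. If $f(a)=*$, then preservation of $R_1$ shows that $f$ does not depend on the arguments $i$ with $a(i)\neq*$. So $a$ equals $*$ on $I$. Finally, the displayed equivalence holds for $f^\pi$ with $\pi[I]$ in place of $I$, which gives regularity.
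\end{proof}

For a non-trivial finite group $K$, let $\Sigma(K)$ be the condition $\{f^k\approx f:k\in K\}$, where $f$ has arity $X_K$.

\begin{Lemma}\label{Lem:groups}
Let $G$ and $K$ be finite simple groups.
\begin{enumerate}[\normalfont(i)]
\item If $G$ is a subgroup of $K$, then $\C_G\leq\C_K$.
\item $\C_K$ does not satisfy $\Sigma(K)$.
\item If $|G|$ does not divide $|K|$, then $\C_G$ satisfies $\Sigma(K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Let $W$ be the set of maps $\varphi\colon K\to C_G$ such that $\varphi(gx)=g\varphi(x)$ for all $g\in G$ and $x\in K$. The group $K$ acts on $W$ by $(k\varphi)(x):=\varphi(xk)$, and its only fixed point is the constant map $*$. Hence there is a $K$-equivariant map $r\colon W\to C_K$ with $r^{-1}(*)=\{*\}$.

Now let $H$ be a proper subgroup of $K$. Since $K$ is simple, there is $k\in K$ with $G\nsubseteq kHk^{-1}$. Choose $x_0\in X_G$ fixed by $G\cap kHk^{-1}$. Set $\varphi(gkh):=gx_0$ for $g\in G$ and $h\in H$, and let $\varphi$ equal $*$ outside $GkH$. Then $\varphi$ is a well-defined element of $W\smallsetminus\{*\}$ fixed by $H$. Hence there is a $K$-equivariant map $e\colon C_K\to W$ with $e^{-1}(*)=\{*\}$.

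A polymorphism $f$ of $\C_G$ acts pointwise on $W$, and this action commutes with that of $K$. Set $\xi(f)(a):=r(f(e\circ a))$. The map $\xi$ preserves minors. Moreover, $\xi(f)$ satisfies the conditions of Lemma \ref{Lem:polC} for $K$, with $I=\Ess(f)$.

(ii): Suppose that $f$ witnesses $\Sigma(K)$ in $\C_K$, and let $\iota\colon X_K\to C_K$ be the inclusion. Then $kf(\iota)=f(\iota\circ k)=f(\iota)$ for all $k\in K$. So $f(\iota)=*$, although $f$ preserves $X_K$.

(iii): Let $G\times K$ act on $C_G^{X_K}$ by $(g,k)a:=g\circ a\circ k^{-1}$. Consider a tuple $a$ that is not constantly $*$, and its stabilizer $L$. The subgroup $L\cap G$ fixes a point of $X_G$, so it is proper in $G$. If $L$ projected onto $G$, then $L\cap G$ would be normal in $G$, and hence trivial. Then $L$ would embed into $K$, and $|G|$ would divide $|K|$. So the projection of $L$ to $G$ is proper, and it fixes some $x_a\in X_G$.

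Choose one such $a$ in each orbit, and set $f((g,k)a):=gx_a$ and $f(*,\dots,*):=*$. By Lemma \ref{Lem:polC}, $f$ is a polymorphism, and it witnesses $\Sigma(K)$.
\end{proof}

\begin{Theorem}\label{Thm:universal}
Every countable poset embeds into $\Dgr$, and the embedding can be chosen with balanced digraphs as values.
\end{Theorem}

\begin{proof}
For $n\geq2$, let $G_n$ be the simple group $\mathrm{SL}(2,2^n)$, of order $2^n(4^n-1)$. If $m\mid n$, then $G_m$ is a subgroup of $G_n$. If $m\nmid n$, then $4^m-1\nmid4^n-1$, so $|G_m|$ does not divide $|G_n|$.

Given a finite non-empty set $U$ of integers $\geq2$, let $\C_U:=\bigotimes_{n\in U}\C_{G_n}$. By Lemmas \ref{Lem:regular} and \ref{Lem:polC} and Theorem \ref{Thm:infima}, $\C_U$ is equivalent to a balanced digraph. Moreover,
\begin{equation}\label{Eq:div}
\C_U\leq\C_V\Longleftrightarrow\text{every }n\in V\text{ has a divisor in }U.
\end{equation}
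The implication from right to left follows from Lemma \ref{Lem:groups}(i). If $n\in V$ has no divisor in $U$, then $\Sigma(G_n)$ holds in $\C_U$ and fails in $\C_V$, by parts (iii) and (ii) of the same lemma.

The order on the right of (\ref{Eq:div}) is known to be universal (see \cite{FHL}), and we recall the argument. Let $x_1,x_2,\dots$ enumerate a countable poset, let $p_1,p_2,\dots$ be the primes, and set
\[
n_i:=\prod\{p_l:l\leq i\text{ and }x_l\leq x_i\},\qquad U_j:=\{n_i:i\leq j\text{ and }x_j\leq x_i\}.
\]
Suppose that $x_j\leq x_k$, and consider $n_i\in U_k$, so that $x_j\leq x_i$. If $i\leq j$, then $n_i\in U_j$. Otherwise $n_j\in U_j$ divides $n_i$. Conversely, if some $n_i\in U_j$ divides $n_k\in U_k$, then $p_i\mid n_k$, whence $x_j\leq x_i\leq x_k$. Thus $x_j\mapsto\C_{U_j}$ is an embedding.
\end{proof}

\begin{Corollary}
$\Dgr$ contains infinite ascending chains, and even a copy of the rationals.
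\end{Corollary}

\section{Binary suprema need not exist}

The remainder of the paper is devoted to the following result.

\begin{Theorem}\label{Thm:suprema}
There are two balanced digraphs without a supremum in $\Dgr$. In particular, $\Dgr$ is not a lattice.
\end{Theorem}

We shall define minor conditions $\Sigma_1,\Sigma_2,\dots$ and two digraphs. Each upper bound of the two digraphs will satisfy almost all the $\Sigma_d$, while each $\Sigma_d$ will fail in some upper bound. The argument is divided into several facts.

Let $\C:=\C_{\mathbb Z_2}$, with universe $\{0,1,*\}$. Let $\E$ be the structure on $\{0,1\}$ with the relations $x+y+z=0$ and $\{1\}$. The polymorphisms of $\E$ are the sums modulo $2$ of an odd number of variables.

\subsection{Common expansions}

A \emph{system} consists of a finite connected graph of \emph{nodes} and \emph{arrows}, a distinguished node called the \emph{root}, a finite set $X_v$ for each node $v$, and a map $\pi\colon X_u\to X_v$ for each arrow $u\to v$. A \emph{solution} is a choice of elements $x_v\in X_v$ such that $\pi(x_u)=x_v$ for every arrow. If all $X_v$ are non-empty, we identify the system with the minor condition that has a symbol $f_v$ of arity $X_v$ for each node, and the identity $f_u^\pi\approx f_v$ for each arrow.

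The system $\Sigma_0$ has one node, carrying the empty set. The system $\Sigma_{d+1}$ has the following parts, for each $i\in\mathbb Z_3$:
\begin{enumerate}[(i)]
\item a node $a_i$ carrying $\{0,1\}$, and a node $b_i$ carrying $\{0,1\}^2$;
\item arrows $b_i\to a_i$ and $b_i\to a_{i+1}$, carrying the projections $\mathrm{pr}_1$ and $\mathrm{pr}_2$;
\item a copy of $\Sigma_d$, in which each set $X_v$ is replaced by
\[
X_v':=\{01,10\}\cup(\{00,11\}\times X_v),
\]
and each map $\pi$ by the map $\pi'$ that fixes $01$ and $10$ and sends $(p,x)$ to $(p,\pi(x))$;
\item an arrow from the root of this copy to $b_i$, carrying the natural projection.
\end{enumerate}
The root of $\Sigma_{d+1}$ is $a_0$. We write $q\colon X_v'\to\{0,1\}^2$ for the natural projection at every node of the copies.

For $d\geq1$, let $\SSS_d$ be the structure on $\prod_vX_v$, with $v$ ranging over the nodes of $\Sigma_d$, whose relations are $\{(x,y):x_v=y_v\}$ for each node and $\{(x,y):\pi(x_u)=y_v\}$ for each arrow. Its polymorphisms are the families of operations on the sets $X_v$, all of the same arity, that commute with the maps $\pi$.

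\begin{Fact}\label{Fact:fails}
$\SSS_d$ does not satisfy $\Sigma_d$.
\end{Fact}

\begin{proof}
First, no $\Sigma_d$ has a solution. This is clear for $d=0$. In a solution of $\Sigma_{d+1}$, two of the nodes $a_i$ receive the same bit, so some $b_i$ receives $p\in\{00,11\}$. By connectedness, every node of the $i$-th copy receives a pair $(p,x_v)$, and the $x_v$ form a solution of $\Sigma_d$.

Now suppose that polymorphisms $f_v$ of $\SSS_d$ witness $\Sigma_d$. Let $x_v$ be the value of the $v$-th component of $f_v$ at the identity map of $X_v$. For an arrow $u\to v$, the element $\pi(x_u)$ is the value of the $v$-th component of $f_u$ at $\pi$, which is $x_v$. So $\Sigma_d$ has a solution, a contradiction.
\end{proof}

Next we let both $\Pol(\E)$ and $\Pol(\C)$ act on the universe of $\SSS_d$. The maps $c_v$ below are colourings in the sense of \cite{BOP}.

\begin{Fact}\label{Fact:upper}
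$\E\leq\SSS_d$ and $\C\leq\SSS_d$.
\end{Fact}

\begin{proof}
Let $\A\in\{\E,\C\}$, and set $o:=0$ if $\A=\E$, and $o:=*$ if $\A=\C$. Polymorphisms of $\A$ preserve $\{0,1\}$. For $f\in\Pol^Y(\A)$ and $J\subseteq Y$, let $f|J$ be obtained by fixing the arguments outside $J$ at $o$. We claim that, for $a,b\in\{0,1\}^Y$ and $J:=\{y:a(y)=b(y)\}$,
\begin{equation}\label{Eq:restrict}
\text{if }f(a)=f(b)\text{, then }J\neq\emptyset\text{ and }f|J\in\Pol^J(\A).
\end{equation}
If $\A=\E$, the equality $f(a)=f(b)$ says that an even number of summands of $f$ lie outside $J$, so an odd number lie in $J$. If $\A=\C$, then $\Ess(f)$ meets $J$, since otherwise equivariance gives $f(b)=f(a)+1$. Lemma \ref{Lem:polC} then applies to $f|J$.

By recursion on $d$, we define maps $c_v\colon\Pol^{X_v}(\A)\to X_v$, for the nodes of $\Sigma_d$ with $X_v\neq\emptyset$, such that
\begin{equation}\label{Eq:natural}
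\pi(c_u(f))=c_v(f^\pi)\text{ for every arrow }u\to v.
\end{equation}
For $\Sigma_0$ there is nothing to define. In $\Sigma_{d+1}$, send $f$ to $f(\mathrm{id})$ at $a_i$, and to $(f(\mathrm{pr}_1),f(\mathrm{pr}_2))$ at $b_i$. At a copy of the node $v$, given $f$ of arity $X_v'$, let
\[
p:=(f(\mathrm{pr}_1\circ q),f(\mathrm{pr}_2\circ q)).
\]
If $p\in\{01,10\}$, send $f$ to $p$. Otherwise (\ref{Eq:restrict}) applies with $J_v:=\{00,11\}\times X_v$. In particular, $X_v\neq\emptyset$. In this case send $f$ to $(p,c_v((f|J_v)^{\rho_v}))$, where $\rho_v\colon J_v\to X_v$ is the projection.

Condition (\ref{Eq:natural}) is clear for the arrows in (ii) and (iv). For those in (iii), it follows from the inductive hypothesis and the equalities $q\circ\pi'=q$, $\pi'^{-1}[J_v]=J_u$, and $\rho_v\circ\pi'=\pi\circ\rho_u$ on $J_u$.

Finally, for $f\in\Pol^Y(\A)$, let $\xi(f)$ have $v$-th component $a\mapsto c_v(f^a)$, where $a\colon Y\to X_v$. By (\ref{Eq:natural}), $\xi(f)$ is a polymorphism of $\SSS_d$, and $\xi$ preserves minors.
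\end{proof}

\subsection{Majority polymorphisms}

A \emph{path decomposition} of a graph is a sequence of sets of vertices, called bags, such that every edge lies in a bag and the bags containing a given vertex form a non-empty interval. The \emph{pathwidth} is the least $p$ for which there is a path decomposition with bags of size at most $p+1$. The pathwidth of a structure is that of the graph in which two elements are adjacent when they occur in a common tuple.

\begin{Theorem}[Dalmau and Krokhin \cite{DK}]\label{Thm:DK}
For every structure $\Y$ with a majority polymorphism there is $p$ with the following property. If $\mathbf I$ is a finite structure of the same signature and $\mathbf I\not\to\Y$, then there is a finite $\mathbf O$ of pathwidth at most $p$ such that $\mathbf O\to\mathbf I$ and $\mathbf O\not\to\Y$. Here $\mathbf I$ and $\mathbf O$ may have empty relations.
\end{Theorem}

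A \emph{graph over $\Sigma_d$} is a finite graph with a map $\nu$ to the nodes of $\Sigma_d$ that sends adjacent vertices to the same node or to the ends of an arrow. A \emph{labelling} assigns to each vertex $o$ an element $x(o)\in X_{\nu(o)}$. It is required that adjacent vertices over the same node have equal labels, and that $\pi(x(o))=x(o')$ for adjacent vertices $o,o'$ over an arrow $\nu(o)\to\nu(o')$. The last step of the next proof is the standard lower bound argument for the pathwidth of trees.

\begin{Fact}\label{Fact:pathwidth}
A graph over $\Sigma_d$ without a labelling has pathwidth at least $d$.
\end{Fact}

\begin{proof}
The case $d=0$ is trivial. Let $\Gamma$ be a graph over $\Sigma_{d+1}$ without a labelling. An \emph{$i$-block} is a connected component of the subgraph lying over $b_i$ and the $i$-th copy of $\Sigma_d$. A block is \emph{hard} if its part over the copy, regarded as a graph over $\Sigma_d$, has no labelling. By induction, hard blocks have pathwidth at least $d$. Every $i$-block can be labelled so that all its vertices over $b_i$ receive a prescribed $p\in\{01,10\}$. If it is not hard, this is also possible for $p\in\{00,11\}$.

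Form an auxiliary graph whose vertices are those of $\Gamma$ over $a_0,a_1,a_2$, together with two vertices $B^0,B^1$ for each block $B$. Its \emph{even} edges are the edges of $\Gamma$ between vertices over the same $a_i$ and, for each $i$-block $B$ and $s\in\{0,1\}$, edges from $B^s$ to the neighbours of $B$ over $a_{i+s}$. Its \emph{odd} edges are the edges $B^0B^1$ with $B$ hard.

An assignment of bits that is constant along even edges and changes along odd edges would yield a labelling of $\Gamma$. Hence some cycle has an odd number of odd edges. Give colour $i$ to the vertices over $a_i$, and colour $i+s$ to $B^s$ when $B$ is an $i$-block. Even edges preserve colours and odd edges do not. So the cycle has at least three odd edges, coming from distinct hard blocks $B_1,B_2,B_3$. Deleting $B_c^0$ and $B_c^1$ from the cycle leaves a path. Therefore any two of these blocks lie in a connected subgraph of $\Gamma$ that avoids the third.

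In a path decomposition of $\Gamma$, each $B_c$ has at least $d+1$ vertices in some bag, say the $t_c$-th. We may assume that $t_1\leq t_2\leq t_3$. A connected subgraph that contains $B_1\cup B_3$ and avoids $B_2$ must meet the $t_2$-th bag. That bag therefore has at least $d+2$ elements.
\end{proof}

\begin{Fact}\label{Fact:majority}
A structure with a majority polymorphism satisfies $\Sigma_d$ for all sufficiently large $d$.
\end{Fact}

\begin{proof}
Let $\Y$ be such a structure. We may assume that it has a relation symbol $\varepsilon$ interpreted as equality. Take $p$ from Theorem \ref{Thm:DK}, and let $d>p$. Let $\mathbf I$ be the disjoint union of the powers $\Y^{X_v}$, for the nodes $v$ of $\Sigma_d$. For each arrow $u\to v$ and each $a\in Y^{X_v}$, add to $\varepsilon$ the pair formed by $a\circ\pi\in Y^{X_u}$ and $a$. A homomorphism $\mathbf I\to\Y$ is precisely a family of polymorphisms witnessing $\Sigma_d$.

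Suppose that $\mathbf O$ has pathwidth at most $p$ and maps to $\mathbf I$, say by $o\mapsto a_o\in Y^{X_{\nu(o)}}$. Then $\nu$ makes the graph of $\mathbf O$ a graph over $\Sigma_d$. By Fact \ref{Fact:pathwidth} it has a labelling $x$, and $o\mapsto a_o(x(o))$ is a homomorphism $\mathbf O\to\Y$. By Theorem \ref{Thm:DK}, we conclude that $\mathbf I\to\Y$.
\end{proof}

\subsection{A substitute for linear equations}

The structure $\E$ is not equivalent to a digraph, and it does not lie below $\D(\SSS_d)$, since the latter has no Maltsev polymorphism. We therefore need a weaker structure that lies below all the relevant encodings and still forces majority polymorphisms.

Define $\delta\colon\{0,1,2\}\to\{0,1\}$ by $\delta(0):=0$ and $\delta(1):=\delta(2):=1$. Consider the following relations on $\{0,1,2\}$:
\begin{equation}\label{Eq:middle}
\{1\},\qquad\{0,1\},\qquad\delta(x)+\delta(y)+\delta(z)=0,\qquad Q:=\{00,12,21,22\}.
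\end{equation}

\begin{Definition}
The structure $\F$ has universe $\{\bot,0,1,2,\top\}$. Its relations are those in (\ref{Eq:middle}), each enlarged by the constant tuples with values $\bot$ and $\top$, together with $\{\bot\}$, $\{\top\}$, and
\[
T:=\{(x,y):x=\top\Longleftrightarrow y\neq\bot\}.
\]
\end{Definition}

We divide $F$ into three ordered \emph{classes} $\{\bot\}<\{0,1,2\}<\{\top\}$. Polymorphisms of $\F$ preserve this partition, because its equivalence relation is $(T\circ T^{-1})\cap(T^{-1}\circ T)$. They also preserve $\{\bot,\top\}=\{x:(x,x)\in T\}$. Recall that a \emph{$3$-edge} operation is one that satisfies
\[
e(y,y,x,x)\approx e(y,x,y,x)\approx e(x,x,x,y)\approx x.
\]

\begin{Fact}\label{Fact:edge}
$\D(\F)$ has a $3$-edge polymorphism.
\end{Fact}

\begin{proof}
On the zigzag, the median of the last three arguments is such a polymorphism. By Theorem \ref{Thm:BDJN}, it suffices to find one on $\F$. Define $e(x_1,x_2,x_3,x_4)$ by the first applicable clause:
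\begin{enumerate}[(i)]
\item if the median of the classes of $x_2,x_3,x_4$ is $\{\bot\}$ or $\{\top\}$, take its element;
\item if some argument is $\bot$ or $\top$, take the first argument in $\{0,1,2\}$;
\item if $\delta(x_1)+\delta(x_2)+\delta(x_3)=0$, take $0$;
\item if some argument is $0$, take the first argument in $\{1,2\}$;
\item take the majority value of $x_2,x_3,x_4\in\{1,2\}$.
\end{enumerate}
The three identities follow by inspecting the clauses. The class of the result is always the median in (i), so $\{\bot\}$, $\{\top\}$ and $T$ are preserved.

Apply $e$ to four tuples from one of the remaining relations. All coordinates show the same pattern of classes. Thus (i) and (ii) return a constant tuple or one of the four given tuples. On $\{0,1,2\}$ we have $\delta(e(x_1,\dots,x_4))=\delta(x_1)+\delta(x_2)+\delta(x_3)$, and the result is $0$ or one of the arguments. Together with $e(1,1,1,1)=1$, this handles the first three relations in (\ref{Eq:middle}). For $Q$, both coordinates show the same pattern of zeros, so the same clause applies to both. Clauses (iii) and (iv) clearly return a pair in $Q$. So does (v), because the majority operation preserves $\{12,21,22\}$.
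\end{proof}

\begin{Fact}\label{Fact:encode}
If $\E\leq\SSS$, then $\F\leq\D(\SSS)$.
\end{Fact}

\begin{proof}
Fix a minion homomorphism $\eta\colon\Pol(\E)\to\Pol(\SSS)$ and a linear order on $S$. Given $f\in\Pol^Y(\F)$ and a $Y$-tuple $w$ of vertices of $\D(\SSS)$, we define a vertex $\xi(f)(w)$ in two stages.

\emph{The level.} For an integer $j$, let $c_j(y)$ be $\bot$, $1$ or $\top$ according as the level of $w(y)$ is less than, equal to, or greater than $j$. Then $(f(c_j),f(c_{j+1}))\in T$. Also, $f(c_j)=\top$ for small $j$, and $f(c_j)=\bot$ for large $j$. Let $j$ be least with $f(c_j)\neq\top$. Since $f(c_{j-1})=\top$, we get $f(c_j)\in\{0,1,2\}$. As $f$ preserves $\{\bot,\top\}$, the set $J$ of those $y$ for which $w(y)$ has level $j$ is non-empty.

Let $g$ be obtained from $f$ by fixing the arguments outside $J$ as in $c_j$. Then $g$ is an operation on $\{0,1,2\}$ preserving the relations in (\ref{Eq:middle}). Its restriction $s$ to $\{0,1\}$ is a polymorphism of $\E$. Applying $g$ to the triples $(z(y),\delta(z(y)),0)$ gives $\delta(g(z))=s(\delta\circ z)$. Set $\varphi:=\eta(s)$. From now on $y$ ranges over $J$.

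\emph{The vertex.} If $j=0$ or $j=k+2$, apply $\varphi$ to the elements $w(y)$ of $S$ or of $R$, respectively. Otherwise each $w(y)$ lies on the path of a unique pair $(a_y,r_y)$. Let $a\in S$ and $r\in R$ be the results of applying $\varphi$ to the $a_y$ and to the $r_y$.

Suppose that $a\neq r_i$. Then the minors of $\varphi$ along $y\mapsto a_y$ and $y\mapsto(r_y)_i$ are distinct, and hence so are the corresponding minors of $s$. As $s$ is linear, there is $u\in S$ such that $s(d)=1$, where $d(y):=1$ if exactly one of $a_y$ and $(r_y)_i$ equals $u$, and $d(y):=0$ otherwise. Take the least such $u$. Observe that if $d(y)=1$, the $i$-th segment of the path of $(a_y,r_y)$ is a zigzag. Set
\[
z_i(y):=\begin{cases}0&\text{if }d(y)=0,\\2&\text{if }d(y)=1\text{ and }w(y)\text{ is }p_i\text{ or }q_i,\\1&\text{otherwise.}\end{cases}
\]
Since $\delta\circ z_i=d$, we have $g(z_i)\in\{1,2\}$. Say that $i\in\{1,\dots,k\}$ is \emph{selected} if $a\neq r_i$ and $g(z_i)=2$. As $g$ preserves $\{0,1\}$, this can happen only if some $w(y)$ is $p_i$ or $q_i$.

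We let $\xi(f)(w)$ be the following vertex on the path of $(a,r)$: it is $q_j$ if $j$ is selected, $p_{j-1}$ if $j-1$ is selected and $j$ is not, and $m_j$ otherwise.

Every step above evaluates $f$, $g$, $s$ or $\varphi$ at a tuple computed coordinatewise from $w$. Moreover, passing from $f$ to a minor replaces $g$, $s$ and $\varphi$ by the corresponding minors. Hence $\xi(f^\pi)(w)=\xi(f)(w\circ\pi)$.

It remains to check that $\xi(f)$ preserves edges. Suppose that $w\to w'$ coordinatewise. If the first stage yields $j$ for $w$, it yields $j+1$ for $w'$, with the same $J$, $g$ and $\varphi$. Note that no $w(y)$ is a vertex $p_i$, and no $w'(y)$ is a vertex $q_i$.

If $j=0$, every $w'(y)$ is the vertex $m_1$ on a path starting at $w(y)$, and the results are $a$ and $m_1$ on the path of $(a,r)$. The case $j=k+1$ is symmetric. If $1\leq j\leq k$, then $w(y)$ and $w'(y)$ lie on the same path, so $(a,r)$ is the same for $w$ and $w'$. The index $j-1$ is not selected for $w$, and $j+1$ is not selected for $w'$. If $a=r_j$, the results are thus $m_j\to m_{j+1}$. If $a\neq r_j$, then $(z_j(y),z_j'(y))\in Q$ for all $y$, since the pairs $12$, $22$, $21$ correspond to the edges
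\[
m_j\to p_j,\qquad q_j\to p_j,\qquad q_j\to m_{j+1}.
\]
Hence $(g(z_j),g(z_j'))\in\{12,22,21\}$, and the results form one of these three edges.
\end{proof}

\begin{Fact}\label{Fact:bounds}
If $\Y$ is idempotent, $\D(\F)\leq\Y$ and $\C\leq\Y$, then $\Y$ has a majority polymorphism.
\end{Fact}

\begin{proof}
By Fact \ref{Fact:edge}, $\Y$ has a $3$-edge polymorphism. For $n\geq3$, let $w_n$ be the $n$-ary operation on $\{0,1,*\}$ that returns the more frequent bit among its arguments. In case of a tie it returns the first bit, and it returns $*$ if no argument is a bit. By Lemma \ref{Lem:polC}, $w_3$ and $w_4$ are polymorphisms of $\C$. They are weak near-unanimity operations with $w_3(y,x,x)\approx w_4(y,x,x,x)$, so $\Y$ has such polymorphisms too.

Let $\mathsf V$ be the variety generated by the algebra of polymorphisms of $\Y$. A locally finite variety with such terms $w_3,w_4$ is congruence meet-semidistributive \cite{KKVW}, and a variety with an edge term is congruence modular \cite{BIMMVW}. Hence $\mathsf V$ is congruence distributive. Finally, a congruence distributive variety with a $3$-edge term has a majority term \cite{BIMMVW}.
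\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:suprema}]
Let $\G:=\D(\F)$. By Lemmas \ref{Lem:regular} and \ref{Lem:polC}, there is a balanced digraph $\HH\equiv\C$. For $d\geq1$, choose an idempotent structure $\SSS_d'\equiv\SSS_d$, and set $\mathbf U_d:=\D(\SSS_d')$.

By Theorem \ref{Thm:BDJN} and Facts \ref{Fact:upper} and \ref{Fact:encode}, we have $\G\leq\F\leq\mathbf U_d$. By Fact \ref{Fact:upper} and Lemma \ref{Lem:regular}, we have $\HH\leq\mathbf U_d$. So each $\mathbf U_d$ is an upper bound of $\G$ and $\HH$. Since $\mathbf U_d\leq\SSS_d$, Fact \ref{Fact:fails} shows that $\mathbf U_d$ does not satisfy $\Sigma_d$.

Now let $\Y$ be any upper bound of $\G$ and $\HH$. Applying Facts \ref{Fact:bounds} and \ref{Fact:majority} to an idempotent structure equivalent to $\Y$, we see that $\Y$ satisfies $\Sigma_d$ for some $d$. Then $\Y\nleq\mathbf U_d$. Hence no upper bound of $\G$ and $\HH$ is the least one.
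\end{proof}

Since all the digraphs $\mathbf U_d$ are balanced, our three theorems combine as follows.

\begin{Corollary}
Ordered by primitive positive constructability, balanced digraphs form a meet-semilattice whose infima are non-indexed products. It contains every countable poset and is not a lattice.
\end{Corollary}

\end{document}
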